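\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\title{The Universality of Stable Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what stability adds to (group)-strategy-proofness in many-to-one matching with contracts when substitutability is not assumed. One mechanism embeds in another if it is obtained from it by fixing the reports of some students. We show that every individually rational and strategy-proof mechanism embeds in a stable and strategy-proof mechanism. For coalitions, stability adds exactly one restriction: a mechanism embeds in a stable and group-strategy-proof mechanism if and only if it is individually rational, group-strategy-proof, and invariant to changes of a report that preserve the set of contracts ranked above the assigned one. Top trading cycles is an example. The results hold for general and for monotone preferences. They remain true if all colleges must satisfy the law of aggregate demand and all but one must have a substitutable completion.

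\emph{JEL-classification:} C78, D47, D82
\end{abstract}

\section{Introduction}

A clearing house for schools, residency programs or military branches is usually expected to do two things. It should select a stable allocation, and it should give applicants no reason to misreport. If contracts are substitutes for colleges and the law of aggregate demand holds, deferred acceptance does both, and it is even group-strategy-proof \citep{HM05,HK09}. \citet{HKW21} and, for preferences that are monotone in contract terms, \citet{Schlegel20} have relaxed these conditions to maximal domains. On these domains the only stable and strategy-proof mechanism is the cumulative offer mechanism. In Schlegel's model it is the deferred acceptance mechanism of an equivalent substitutable choice profile.

These theorems suggest that stability and strategy-proofness together leave little room for anything but deferred acceptance. However, they ask a college to be compatible with \emph{every} collection of unit demand competitors. They are silent about a given market outside the domain. For such a market, \citet{HK17} show that there is at most one stable and strategy-proof mechanism, and that it need not be deferred acceptance or the cumulative offer mechanism. What can this mechanism look like? Which features of deferred acceptance come from stability and incentives, and which come from substitutability? In particular, as \citet{Schlegel20} asks, when is a stable and strategy-proof mechanism group-strategy-proof?

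In this paper we characterize, up to embedding, the stable and strategy-proof mechanisms and the stable and group-strategy-proof mechanisms. If we fix the reports of some students in a mechanism, we obtain a mechanism for the remaining students, and we say that it embeds in the original one. It is what an observer sees who follows only a part of the market. The larger mechanism has to be stable and incentive compatible at all of its preference profiles, including those at which the unobserved students report something else.

We prove three theorems. First, every individually rational and strategy-proof mechanism embeds in a stable and strategy-proof mechanism (Theorem~\ref{thm:sp}). Thus, although the two requirements determine the mechanism uniquely in each market, stability adds nothing to what the observer can infer from strategy-proofness and individual rationality. Second, this changes as soon as pairs of students must be unable to manipulate. Every stable mechanism with this property is \emph{reshuffling invariant}: nobody's assignment depends on how a student orders the contracts that he prefers to his assignment, or on what he lists below it (Theorem~\ref{thm:resh}). No substitutability is needed for this. Third, there is no other restriction. A mechanism embeds in a stable and group-strategy-proof mechanism if and only if it is individually rational, group-strategy-proof and reshuffling invariant. The same holds for each bound $k\geq2$ on the size of coalitions (Theorem~\ref{thm:gsp}).

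The embeddings are explicit and use polynomially many additional students. All colleges satisfy the law of aggregate demand, and all but one have a substitutable completion. A single college outside the known domains is therefore enough to pass from deferred acceptance to all strategy-proof mechanisms.

The theorems have several consequences. In every stable and group-strategy-proof mechanism, the outcome is a function of the set of contracts that students rank weakly above their assignments, as it is in the cumulative offer mechanism (Corollary~\ref{cor:offers}). Top trading cycles, which is usually presented as the alternative to stable matching, embeds in a stable and group-strategy-proof mechanism (Corollary~\ref{cor:ttc}). Finally, for every $k$ there is a stable mechanism that can be manipulated by $k+1$ students but not by $k$, even with a single contract term (Corollary~\ref{cor:k}). Hence Schlegel's question cannot be answered by examining coalitions of bounded size.

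\subsection{Related Literature}

The closest work is \citet{HK17}, who study stable and strategy-proof mechanisms under the irrelevance of rejected contracts alone; see also \citet{Zhang20}. Their uniqueness argument, which we recall in Section~\ref{sec:known}, is the starting point for our proof of Theorem~\ref{thm:resh}. Maximal domain results are due to \citet{HKW21}, \citet{Schlegel20} and, for preferences defined across populations, \citet{DE26}. \citet{KM10} characterize, in a model without contracts, the mechanisms that are deferred acceptance for some acceptant and substitutable choice profile. We also let the choice profile vary, but we drop substitutability and allow for additional students.

\citet{BBM16} give general conditions under which strategy-proofness implies group-strategy-proofness. \citet{Kasuya21} shows that the implication can fail on the domain of \citet{HKW21}, and \citet{HK26} restore it under strong observable substitutability. The last two papers concern the cumulative offer mechanism, whereas Theorems~\ref{thm:resh} and~\ref{thm:gsp} concern all stable mechanisms. We borrow the term reshuffling invariance from \citet{BBM12}. The property strengthens the truncation invariance of \citet{EK14}.

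Embeddings of markets with contracts into markets with salaries appear in \citet{Echenique12}, \citet{Jagadeesan19} and \citet{Schlegel20}. They show that certain stable mechanisms are more special than they seem. Our results go in the opposite direction. In spirit they are closer to the Sonnenschein--Mantel--Debreu theorem \citep{Debreu74} and to the realization of all finite distributive lattices by stable matchings \citep{Blair84}.

Our constructions use several known ideas. These are the description of strategy-proof mechanisms by menus \citep{Hammond79}, seat-specific priorities and completions \citep{KS16,HKo15}, and the encoding of Boolean networks in matching problems \citep{MS92}. The ``probe'' in the proof of Theorem~\ref{thm:sp} plays a role similar to that of projection gates in circuit complexity \citep{Poizat08}. The main difficulty in our setting is that the parts of the network are themselves students. They may submit any list, and stability and incentives have to survive.

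\section{Model and Known Results}

\subsection{Model}

A {\bf market} consists of finite sets $C$ of {\bf colleges} and $S$ of {\bf students}, and a set $X\subseteq C\times S\times T$ of {\bf contracts}. Here $T$ is a finite set of terms with a total order $\vartriangleright$. The components of a contract $x$ are $x_C$, $x_S$ and $x_T$. For $Y\subseteq X$, the sets $Y_c$ and $Y_s$ consist of the contracts in $Y$ that name $c$ and $s$. An {\bf allocation} is a set $Y$ with $|Y_s|\leq1$ for all $s$. In this case we identify $Y_s$ with its element, or with the outside option $\emptyset$.

A student's preferences are given by a {\bf list} $P_s$ of distinct contracts in $X_s$. Earlier contracts are preferred to later ones, listed contracts to $\emptyset$, and $\emptyset$ to unlisted contracts. If $z$ is listed or $z=\emptyset$, let $U(P_s,z)$ be the set of contracts preferred to $z$. The {\bf general domain} contains all lists. The {\bf monotone domain} contains the lists in which each listed contract $x$ is preceded by all $x'\in X_s$ with $x'_C=x_C$ and $x'_T\vartriangleright x_T$. Unless we say otherwise, each statement holds for either domain. Both domains are closed under taking initial segments, and they coincide if each student has at most one contract with each college.

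A choice function $Ch_c$ selects from each $Y\subseteq X_c$ an allocation $Ch_c(Y)\subseteq Y$. For $Y\subseteq X$ we write $Ch_c(Y)$ for $Ch_c(Y_c)$. We always assume the {\bf irrelevance of rejected contracts (IRC)} \citep{AS13}: if $Ch_c(Y)\subseteq Z\subseteq Y$, then $Ch_c(Z)=Ch_c(Y)$.

Fix a choice profile $Ch=(Ch_c)_{c\in C}$. An allocation $Y$ is {\bf stable} at $P=(P_s)_{s\in S}$ if
\begin{enumerate}
\item each contract in $Y$ is listed by its student, and $Ch_c(Y)=Y_c$ for all $c$;
\item there are no $c$ and $Z\subseteq X_c$ with $Z=Ch_c(Y\cup Z)\neq Y_c$ such that each $z\in Z\setminus Y$ is preferred by $z_S$ to his assignment in $Y$.
\end{enumerate}

\subsection{Mechanisms}

A {\bf mechanism} $\M$ assigns an allocation to each profile of lists. It is {\bf individually rational} if it assigns only listed contracts. It is {\bf stable} if there is a choice profile for which $\M(P)$ is stable at $P$ for every $P$.

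A nonempty set $D$ of students {\bf manipulates} $\M$ at $P$ if there is a profile $P'$ that agrees with $P$ outside $D$ such that each $s\in D$ strictly prefers $\M_s(P')$ to $\M_s(P)$ under $P_s$. By discarding members, we may always assume that every member of $D$ changes his report. For $k\in\{1,2,\ldots,\infty\}$, the mechanism is {\bf $k$-strategy-proof} if no set of at most $k$ students manipulates it. The case $k=1$ is {\bf strategy-proofness} and the case $k=\infty$ is {\bf group-strategy-proofness}.

The {\bf menu} $O_s(P_{-s})$ is the set of contracts that $s$ can obtain by some report against $P_{-s}$. We often use the following standard fact. If $\M$ is individually rational and strategy-proof, then
\begin{equation}\label{eq:menu}
\M_s(P)\text{ is the first entry of }P_s\text{ in }O_s(P_{-s}),\text{ or }\emptyset\text{ if there is none.}
\end{equation}

\subsection{Stable Allocations}\label{sec:known}

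Contracts are {\bf substitutes} for $c$ if $Z\setminus Ch_c(Z)\subseteq Y\setminus Ch_c(Y)$ whenever $Z\subseteq Y\subseteq X_c$. The {\bf law of aggregate demand} holds if $|Ch_c(Z)|\leq|Ch_c(Y)|$ for all such sets. A {\bf completion} of $Ch_c$ is a function $\overline{Ch}_c$ with $\overline{Ch}_c(Y)\subseteq Y$ that agrees with $Ch_c$ whenever $\overline{Ch}_c(Y)$ is an allocation. If every college has a completion that satisfies substitutability and the law of aggregate demand, then the cumulative offer mechanism is stable and group-strategy-proof \citep{HKo15}. Without such assumptions, the following is known. We include the proof, since we need it on both domains.

\begin{proposition}[\citealp{HK17}]\label{prop:HK}
Fix a choice profile.
\begin{enumerate}
\item If two different allocations are stable at the same profile, then some student is matched in both, under different contracts.
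\item There is at most one stable and strategy-proof mechanism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ and $Y'$ be stable and suppose that there is no such student. Then each contract in $Y'\setminus Y$ is listed by a student who is unmatched in $Y$. Let $Z=Ch_c(Y\cup Y')$. By IRC, $Z=Ch_c(Y\cup Z)$, so stability of $Y$ gives $Z=Y_c$. By symmetry $Z=Y'_c$. Hence $Y=Y'$.

If two stable and strategy-proof mechanisms differ, take a profile of minimal total length at which they do. Cut the list of the student from the first part after the better of his two contracts. By~\eqref{eq:menu} the mechanisms differ at this shorter profile, a contradiction.
\end{proof}

\section{Results}

\subsection{Strategy-Proof Mechanisms}

A strategy-proof mechanism need not be stable for any choice profile of its own market.

\begin{example}\label{ex:swap}
Students $s_1$ and $s_2$ have one contract each, $x_1$ with college $c_1$ and $x_2$ with college $c_2$. The mechanism selects $\{x_1,x_2\}$ if both contracts are listed, and nothing otherwise. It describes a swap that needs the consent of both students. Stability at the profile where both agree requires $Ch_{c_1}(\{x_1\})=\{x_1\}$. But then $x_1$ blocks when only $s_1$ agrees.\qed
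\end{example}

In the example, $c_1$ cannot see what happens at $c_2$. In a larger market, other students might carry this information from one college to the other. This leads to the following definition.

\medskip\noindent
{\bf Embedding}: An {\bf extension} of a market adds colleges and {\bf auxiliary students}, together with contracts for the auxiliary students. The original students keep exactly their original contracts. A mechanism $\M$ {\bf embeds} in a mechanism $\M^+$ for an extension if there are lists $P^0$ for the auxiliary students such that
$$\M^+_s(P,P^0)=\M_s(P)\quad\text{for all original students $s$ and all profiles $P$}.$$

We call a choice profile {\bf almost substitutable} if
\begin{enumerate}
\item every choice function maximizes a strict preference relation and satisfies the law of aggregate demand, and
\item all choice functions but one have a completion that satisfies substitutability and the law of aggregate demand.
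\end{enumerate}

\begin{theorem}\label{thm:sp}
A mechanism embeds in a stable and strategy-proof mechanism if and only if it is individually rational and strategy-proof. The extension can be chosen to have an almost substitutable choice profile and $3|X|+9\sum_{s\in S}|X_s|^2$ auxiliary students, each with at most one contract per college.
\end{theorem}

By Proposition~\ref{prop:HK}, the larger mechanism is the only stable and strategy-proof mechanism for its choice profile. So the theorem does not rest on a convenient selection among stable allocations.

The construction works as follows. Each contract $x$ gets its own seat at college $x_C$, and we add a college called the \emph{hub}. One auxiliary student has low priority for the seat and moves to the hub when he is displaced. This tells the hub that the seat is taken. Another has high priority and moves to the seat when the hub refuses him. This lets the hub close the seat. By~\eqref{eq:menu}, it would be enough for the hub to learn all lists and to leave open exactly the menus of $\M$.

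The obstacle is that a stable allocation displays only one choice of each student, whereas a menu may depend on the whole of the other students' lists. We overcome it by using strategy-proofness itself. Whether a student gets his first choice is determined at another profile, the one where he lists nothing else. His assignment can therefore record something that happens only at that other profile. We build a small group of auxiliary students, a \emph{probe}, whose assignment records how an original student would choose between two contracts if only these were open. The proof is in Appendix~\ref{app:sp}.

\begin{remark}
Consider any property of mechanisms that is inherited when the reports of some students are fixed. If it holds for all stable and strategy-proof mechanisms, or only for those with almost substitutable choice profiles, then by Theorem~\ref{thm:sp} it holds for all individually rational and strategy-proof mechanisms.\qed
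\end{remark}

\begin{remark}
If the original market has at most one contract per student and college, so does the extension. Contracts are then substitutes for every college except the hub. This exception cannot be removed. If contracts are substitutes for all colleges, a stable and strategy-proof mechanism on the general domain is student-optimal \citep{HK17}, and no student is harmed when another withdraws. Example~\ref{ex:swap} violates this property.\qed
\end{remark}

\subsection{Reshuffling Invariance}

Next we show that stability does restrict mechanisms that are immune to coalitions. Let $z$ be an entry of $P_s$ or $z=\emptyset$. A list $P'_s$ in the domain is a {\bf reshuffling} of $P_s$ at $z$ if it also contains $z$ (unless $z=\emptyset$) and $U(P'_s,z)=U(P_s,z)$.

\medskip\noindent
{\bf Reshuffling Invariance}: If $P'_s$ is a reshuffling of $P_s$ at $\M_s(P)$, then $\M(P'_s,P_{-s})=\M(P)$.

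\medskip
By~\eqref{eq:menu}, the assignment of $s$ himself is unchanged in every individually rational and strategy-proof mechanism. The content of the condition is that the other students are unaffected as well. It does not follow from group-strategy-proofness.

\begin{example}\label{ex:order}
Student $s$ has contracts $x$ and $y$ with different colleges and never receives either. Student $s'$ has one contract. He receives it if and only if he lists it and $s$ lists $x$ first. The mechanism is group-strategy-proof, because $s$ never gains and $s'$ cannot change his own menu. It is not reshuffling invariant, because $(y,x)$ is a reshuffling of $(x,y)$ at $\emptyset$.\qed
\end{example}

\begin{theorem}\label{thm:resh}
Every stable and $2$-strategy-proof mechanism is reshuffling invariant.
\end{theorem}

The proof is in Appendix~\ref{app:resh}. Strategy-proofness would not suffice, since by Theorem~\ref{thm:sp} the mechanism of Example~\ref{ex:order} embeds in a stable and strategy-proof mechanism.

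The theorem shows that one feature of the cumulative offer mechanism needs no substitutability. Define the set of {\bf offers} at $P$ as the set of contracts that are assigned in $\M(P)$ or preferred by their student to his assignment.

\begin{corollary}\label{cor:offers}
If a stable and group-strategy-proof mechanism has the same set of offers at two profiles, then it selects the same allocation at both.
\end{corollary}

\begin{proof}
Let $Y=\M(P)$ and $Y'=\M(P')$. Let $D$ be the set of students who are matched in both, under different contracts. Each $s\notin D$ has a list that is a reshuffling both of $P_s$ at $Y_s$ and of $P'_s$ at $Y'_s$. If he is matched in one of the allocations, take the corresponding list and cut it after his contract. Otherwise take $P_s$. By Theorem~\ref{thm:resh}, we may therefore assume that $P$ and $P'$ agree outside $D$. For $s\in D$, the contract $Y'_s$ is an offer at $P$ other than $Y_s$, so he prefers it to $Y_s$. By group-strategy-proofness $D$ is empty. Thus $P=P'$ and $Y=Y'$.
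\end{proof}

\subsection{Group-Strategy-Proof Mechanisms}

Reshuffling invariance is the only restriction that stability adds.

\begin{theorem}\label{thm:gsp}
Let $2\leq k\leq\infty$. A mechanism embeds in a stable and $k$-strategy-proof mechanism if and only if it is individually rational, $k$-strategy-proof and reshuffling invariant. The extension can be chosen to have an almost substitutable choice profile and $6|X|$ auxiliary students, each with at most one contract per college.
\end{theorem}

Theorem~\ref{thm:resh} rules out the construction used for Theorem~\ref{thm:sp}, since probes read the whole of a list. Instead, the hub now keeps track of the contracts that a student has lost and of the one he holds. Reshuffling invariance makes this enough to evaluate $\M$. We show that each original student, together with the auxiliary students attached to his contracts, acts like a single student with a \emph{virtual list}, whatever they report. We then show that every manipulation in the extension yields a manipulation of $\M$ at the virtual lists by at most as many students. The proof is in Appendix~\ref{app:gsp}.

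A mechanism is {\bf non-bossy} if no student can change the allocation without changing his own assignment.

\begin{corollary}\label{cor:ttc}
On the general domain, every individually rational, strategy-proof and non-bossy mechanism embeds in a stable and group-strategy-proof mechanism. This includes top trading cycles for housing markets \citep{SS74} and for school choice \citep{AbS03}.
\end{corollary}

\begin{proof}
Reshuffling invariance follows from~\eqref{eq:menu} and non-bossiness. Group-strategy-proofness follows as in \citet{Papai00}. Suppose that a coalition manipulates from $P$ to $P'$. Let $P''$ arise from $P$ by moving each member's new contract to the top of his list. Then $\M(P'')=\M(P)$ by reshuffling invariance, and $\M(P'')=\M(P')$ by~\eqref{eq:menu} and non-bossiness. This is a contradiction, so Theorem~\ref{thm:gsp} applies.
\end{proof}

\begin{corollary}\label{cor:k}
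For each integer $k\geq1$ there is a market with a single contract term and an almost substitutable choice profile that has a stable mechanism which is $k$-strategy-proof but not $(k+1)$-strategy-proof.
\end{corollary}

\begin{proof}
Take two colleges $a,b$ and $k+1$ students. Each student receives his first choice, if he has one, unless all students list the same college first. In that case each receives his second choice, if he has one. The mechanism is individually rational. It is reshuffling invariant, because a reshuffling at the assignment preserves the first choice, and preserves the whole list in the exceptional case. If all lists are $(a,b)$, all students gain by jointly reporting $(b,a)$.

Suppose that a smaller coalition manipulates. Then all true lists begin with the same college, say $a$, and all members must obtain $a$. Some outsider still lists $a$ first. If all students report $a$ first, nobody obtains $a$. Otherwise everybody receives his reported first choice, and for some member this is not $a$. Hence the mechanism is $k$-strategy-proof. Now apply Theorem~\ref{thm:sp} if $k=1$ and Theorem~\ref{thm:gsp} otherwise. The manipulation by $k+1$ students persists in the extension.
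\end{proof}

\section{Conclusion}

We have characterized the mechanisms that can occur inside a stable mechanism with good incentives. For individual incentives, stability excludes nothing that individual rationality allows. For coalitional incentives, it excludes exactly the failures of reshuffling invariance. Any further property of deferred acceptance that is inherited under embedding must therefore come from assumptions on choice functions. This clarifies the role of the maximal domain theorems. Their conclusions depend on the requirement that a college be compatible with all unit demand competitors, and exempting one college from it is enough to lose them.

Our model has no capacity constraints other than those expressed by the choice functions. If $\M$ respects some capacities, then the extension respects them for the original students when the auxiliary students submit their fixed lists, but it need not do so at other profiles. We do not know which mechanisms can be embedded if given capacities must hold at all profiles. We also leave open which mechanisms embed in a mechanism that is stable, strategy-proof and non-bossy.

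\appendix

\section{Hub Markets}\label{app:hub}

This appendix contains the steps shared by the proofs of Theorems~\ref{thm:sp} and~\ref{thm:gsp}. We write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement. The first lemma allows us to carry out both constructions on the general domain and to restrict them afterwards.

\begin{lemma}\label{lem:mono}
An individually rational and $k$-strategy-proof mechanism $\M$ on the monotone domain extends to such a mechanism on the general domain. If $\M$ is reshuffling invariant, so is the extended mechanism.
\end{lemma}

\begin{proof}
Say that $z$ \emph{covers} $x$ if they name the same student and college, and $z=x$ or $z_T\vartriangleright x_T$. Given a list $P_s$, go through it in order and replace each entry $x$ by a block. The block consists of the contracts that cover $x$ and have not been written yet, best first. This gives a monotone list $\overline P_s$. Let $z=\M_s(\overline P)$. Define $\widetilde\M_s(P)$ to be the entry of $P_s$ whose block contains $z$, or $\emptyset$ if $z=\emptyset$. Then $\widetilde\M$ is individually rational and agrees with $\M$ on monotone profiles.

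Suppose that $x'=\widetilde\M_s(P')$ is preferred to $\widetilde\M_s(P)$ under $P_s$. The contract $\M_s(\overline{P'})$ covers $x'$, so in $\overline P_s$ it lies in the block of $x'$ or an earlier one. Hence it is preferred to $z$ under $\overline P_s$. A coalition that manipulates $\widetilde\M$ therefore manipulates $\M$.

Finally, let $P'_s$ be a reshuffling of $P_s$ at $x=\widetilde\M_s(P)$. The blocks before $x$ (all blocks, if $x=\emptyset$) have the same union for both lists. If $x\neq\emptyset$, the block of $x$ is thus the same as well. So $\overline{P'_s}$ is a reshuffling of $\overline P_s$ at $z$, which gives the last claim.
\end{proof}

A {\bf hub market} is built from the original market and a finite set $J$ of {\bf switches}. The elements of the disjoint union $X\cup J$ are called {\bf units}. There is a new college $h$, the hub. Each unit $j$ has a seat and two auxiliary students $q_j$ and $p_j$. Each of the two has one contract for the seat and one with $h$. The seat ranks $q_j$ first and $p_j$ last. If $j=x\in X$, the original contract $x$ also uses this seat and is ranked between them. The {\bf standard lists} are
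$$q_j:\ (h,\text{seat }j),\qquad p_j:\ (\text{seat }j,h).$$

The {\bf signal} of a set of contracts is the vector $\sigma\in\{0,1\}^{X\cup J}$ with $\sigma_j=1$ if and only if the set contains the contract of $p_j$ with $h$. For each unit, the hub has a {\bf rule} $r_j(\sigma)\in\{0,1\}$. The value $1$ means that $q_j$ is to be refused.

For a profile $P$ of all students and a vector $t\in\{0,1\}^{X\cup J}$, define an allocation $A(P,t)$ in three steps. In each step a student takes his best listed contract among those available to him, if there is one.
\begin{enumerate}
\item Seat $j$ is available to $q_j$, and $h$ is available to him if $t_j=0$.
\item A contract $x\in X$ is {\bf closed} if $q_x$ has taken seat $x$. Otherwise it is available to $x_S$.
\item Let $u_j=1$ if seat $j$ has been taken in the first two steps, and $u_j=0$ otherwise. The hub is available to $p_j$, and seat $j$ is available to him if $u_j=0$.
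\end{enumerate}
Let $\alpha_j(a)=1$ if $q_j$ takes the seat when $t_j=a$, and let $\beta_j(a)=1$ if $p_j$ goes to the hub when $u_j=a$. In the other cases the values are $0$. The function $\alpha_j$ depends only on the list of $q_j$, and $\beta_j$ only on that of $p_j$. Each is constant or the identity, and hence non-decreasing. For standard lists both are the identity. The signal of $A(P,t)$ is given by $\sigma_j=\beta_j(u_j)$. For a switch $j$ we have
$$u_j=\alpha_j(t_j),\qquad \sigma_j=m_j(t_j),\qquad\text{where }m_j:=\beta_j\circ\alpha_j.$$

We call $t$ {\bf consistent} with $P$ if $r_j(\sigma)=t_j$ for all units, where $\sigma$ is the signal of $A(P,t)$. A {\bf hub mechanism} has the form $\F(P)=A(P,t(P))$, where $t(P)$ is consistent with $P$ for every $P$.

\begin{lemma}\label{lem:stable}
Let $1\leq k\leq\infty$. If $\M$ embeds in a $k$-strategy-proof hub mechanism $\F$, then it embeds in a stable and $k$-strategy-proof mechanism. The extension has an almost substitutable choice profile and three auxiliary students per unit, each with at most one contract per college.
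\end{lemma}

\begin{proof}
\emph{Choice functions.} Seat $x\in X$ belongs to college $x_C$. The seat of each switch forms a new college. A college $c\neq h$ considers the sets with at most one contract per seat and per student. It ranks them first by size, and then lexicographically by seats, using each seat's ranking with vacancy last. It chooses a largest available set, so the law of aggregate demand holds. Let $\overline{Ch}_c$ select the highest ranked available contract for each seat. This function satisfies substitutability and the law of aggregate demand. It agrees with $Ch_c$ whenever it selects an allocation, so it is a completion.

Add for each unit $j$ a third student, its \emph{guard}, whose only contract is with $h$. The hub accepts every $p_j$ who applies. It has one more place per unit, for which $q_j$ and the guard are eligible. If only one of them applies, he is accepted. If both apply, the hub favors the guard if $r_j(\sigma)=1$ and $q_j$ otherwise. The law of aggregate demand clearly holds. The choice maximizes a strict preference over sets with at most one student per place: compare the number of students $p_j$, then the number of filled places, then the number of places filled by the favored student, and break remaining ties in a fixed way. So the profile is almost substitutable. In particular it satisfies IRC.

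\emph{The mechanism.} At a given profile, call $j$ \emph{unguarded} if its guard submits the empty list. Whenever $j$ is unguarded and $q_j$ lists $h$ first, assign $q_j$ to $h$ and replace his list by the empty list. Assign the other non-guards by applying $\F$ to the modified profile. Assign each guard who applies to $h$, unless the corresponding $q_j$ is there. If all guards apply, we recover $\F$, so $\M$ embeds in this mechanism. If $j$ is unguarded, $q_j$ receives his best option.

\emph{Stability.} Only listed contracts are assigned. Let $Y$ be the outcome and $Z$ a set of contracts that their students prefer to their assignments. It suffices to show that $Ch_c(Y\cup Z)=Y_c$ for all $c$. Each contract in $Z$ with a college $c\neq h$ uses a seat that is occupied by a higher ranked contract. Hence $\overline{Ch}_c(Y_c\cup Z_c)=Y_c$, and the same holds for $Ch_c$.

No $p_j$ prefers $h$ to his assignment, so $Y\cup Z$ has the same signal $\sigma$ as $Y$. No contract in $Z$ competes for the place of an unguarded unit. Consider any other unit. If $q_j$ is at $h$, then $r_j(\sigma)=t_j=0$ and he keeps his place. Otherwise the guard is at $h$. In that case $q_j$ prefers $h$ only if $r_j(\sigma)=t_j=1$, so the guard keeps his place. Thus $Ch_h(Y\cup Z)=Y_h$.

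\emph{Incentives.} Consider a manipulation in which all members change their reports. No guard is a member, since a guard who gains must list his only contract in both profiles. So the unguarded units are the same in both profiles. Their students $q_j$ cannot gain and are not members either. The coalition therefore manipulates $\F$ at the modified profile.
\end{proof}

\begin{lemma}\label{lem:gain}
Compare $A(P,t)$ and $A(P',t')$, and use primes for the objects belonging to the latter.
\begin{enumerate}
\item If $q_j$ strictly prefers the latter under $P$, then $t_j=1$, $t'_j=0$ and $\alpha_j(0)=\alpha'_j(0)=0$.
\item If $p_j$ strictly prefers the latter under $P$, then $u_j=1$, $u'_j=0$ and $\beta_j(0)=\beta'_j(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The seat is always available to $q_j$. He misses his best option only if his list begins with $h$ and $t_j=1$, and then $h$ is his only improvement. To obtain $h$ in $A(P',t')$, he must list it first and we must have $t'_j=0$. The argument for $p_j$ is the same with the seat and the hub interchanged.
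\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}\label{app:sp}

We need two more lemmas. In this appendix the rule of each switch has the form $r_j(\sigma)=\sigma_j\vee g_j(\sigma)$.

\begin{lemma}\label{lem:switch}
Let $j$ be a switch. Suppose that $t_j(P)=\gamma_j(P)\vee m_j(0)$ for all $P$, where $\gamma_j(P)\in\{0,1\}$ does not depend on the lists of $p_j$ and $q_j$. Then:
\begin{enumerate}
\item $\sigma_j=m_j(\gamma_j)$.
\item If $\sigma_j=1$ or $g_j(\sigma)=\gamma_j$, then $r_j(\sigma)=t_j$.
\item Neither $p_j$ nor $q_j$ alone can manipulate $P\mapsto A(P,t(P))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m_j(0)=1$, then $\sigma_j=m_j(\gamma_j)=r_j(\sigma)=t_j=1$. If $m_j(0)=0$, then $t_j=\gamma_j$ and $\sigma_j=m_j(\gamma_j)\leq\gamma_j$. The first two parts follow.

For the third part we use Lemma~\ref{lem:gain}. If $q_j$ gains, then $\alpha_j(0)=\alpha'_j(0)$. So $m_j(0)=m'_j(0)$ and $t_j=t'_j$, a contradiction. If $p_j$ gains, then $u_j\neq u'_j$, so the unchanged function $\alpha_j$ is the identity. Since $\beta_j(0)=\beta'_j(0)$, we again have $m_j(0)=m'_j(0)$ and $t_j=t'_j$. Hence $u_j=u'_j$, a contradiction.
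\end{proof}

A {\bf probe} attached to $x\in X$ consists of three switches $b,d,e$ with
$$g_b(\sigma)=\sigma_d\vee\sigma_e,\qquad g_e(\sigma)=\neg\sigma_b,\qquad g_d(\sigma)=\neg\sigma_b\vee(\sigma_e\wedge\sigma_x).$$
Given $\rho\in\{0,1\}$, put
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma_b&=m_d(1)\vee m_e(1),\\
\gamma_e&=\neg m_b(m_d(1)),\\
\gamma_d&=\neg m_b(m_e(1))\vee\bigl(m_e(\neg m_b(0))\wedge\rho\bigr).
\end{aligned}
\end{equation}
The formula for $\gamma_j$ does not involve $m_j$. For standard lists, $(\gamma_b,\gamma_e,\gamma_d)=(1,0,\rho)$. We will take $\rho$ to be the value that $\sigma_x$ would have if $\sigma_e$ were $1$. The switch $d$ then displays this value although $\sigma_e=0$.

\begin{lemma}\label{lem:probe}
Suppose that $\sigma_j=m_j(\gamma_j)$ for $j=b,d,e$, and that $\sigma_x=\rho$ if $\sigma_e=1$. Then $g_j(\sigma)=\gamma_j$ for each $j\in\{b,d,e\}$ with $\sigma_j=0$.
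\end{lemma}

\begin{proof}
First let $\sigma_b=0$. Since $m_b$ is non-decreasing, $m_b(m_d(1))=m_b(m_e(1))=0$. Hence $\gamma_d=\gamma_e=1=g_d(\sigma)=g_e(\sigma)$. Moreover, $g_b(\sigma)=m_d(1)\vee m_e(1)=\gamma_b$.

Now let $\sigma_b=1$. Then $g_e(\sigma)=0$ and $g_d(\sigma)=\sigma_e\wedge\rho$.

Suppose that $\sigma_e=0$. If $\gamma_e=1$, then $m_e(1)=0$, and so $\sigma_b=m_b(m_d(1))=\neg\gamma_e=0$, which is false. Hence $\gamma_e=0=g_e(\sigma)$.

Suppose that $\sigma_d=0$. If $m_d(1)=0$, then $m_b(m_e(1))=\sigma_b=1$ and $\sigma_e=m_e(\neg m_b(0))$. Thus $\gamma_d=\sigma_e\wedge\rho=g_d(\sigma)$. If $m_d(1)=1$, then $\gamma_d=0$. Also $\sigma_e=m_e(\neg m_b(1))\leq m_e(\neg m_b(0))$, so $g_d(\sigma)\leq\gamma_d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Individual rationality and strategy-proofness are inherited under embedding, so they are necessary. For sufficiency we may work on the general domain by Lemma~\ref{lem:mono}.

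\emph{The market.} For each student $s$ and each ordered pair $i=(x,y)\in X_s\times X_s$, including those with $x=y$, take a probe $(b_i,d_i,e_i)$ attached to $x$. For a set $E$ of such pairs, define $\tau^E\in\{0,1\}^X$ by letting $\tau^E_x=0$ if and only if $x$ occurs in a pair in $E$.

The \emph{code} of a list $P_s$ is the family of bits
$$[\,x\text{ is listed, and }y\text{ is not listed before }x\,],\qquad (x,y)\in X_s\times X_s.$$
It determines the list. Given a signal $\sigma$, let $\pi_s(\sigma)$ be the list with code $(\sigma_{d_i})_{i\in X_s\times X_s}$, or the empty list if there is none. Let $E(\sigma)=\{i:\sigma_{e_i}=1\}$. For $x\in X_s$ define
$$r_x(\sigma)=\begin{cases}\tau^{E(\sigma)}_x&\text{if }E(\sigma)\neq\emptyset,\\ [\,x\notin O_s(\pi_{-s}(\sigma))\,]&\text{if }E(\sigma)=\emptyset,\end{cases}$$
where $O_s$ is the menu under $\M$. This rule depends only on the signals of switches.

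\emph{The mechanism.} Let $G_s$ consist of $s$ and the students $p_x,q_x$ with $x\in X_s$. Fix a profile $P$ of all students. For each probe define $\gamma_{b_i}$ and $\gamma_{e_i}$ by~\eqref{eq:gamma}, and put
$$E=\{i:m_{e_i}(\gamma_{e_i})=1\}.$$
Whether $i\in E$ depends only on the lists of the six students of probe $i$. For $i=(x,y)\in X_s\times X_s$, let $\rho_i$ be the value of $\sigma_x$ in $A(P,t)$ when the coordinates of $t$ in $X$ equal $\tau^{E\cup\{i\}}$. This value depends only on $E\cup\{i\}$ and on the lists in $G_s$. In particular it does not depend on the lists of the students of probe $i$. Define $\gamma_{d_i}$ by~\eqref{eq:gamma} with $\rho=\rho_i$.

For every switch set $t_j=\gamma_j\vee m_j(0)$. Lemma~\ref{lem:switch} applies, so $\sigma_j=m_j(\gamma_j)$ and $E(\sigma)=E$. The signals of all switches are now determined, and we set $t_x=r_x(\sigma)$ for $x\in X$. Let $\F(P)=A(P,t)$.

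\emph{Consistency.} It holds for $x\in X$ by definition. Consider a probe $i=(x,y)$. If $\sigma_{e_i}=1$, then $E=E\cup\{i\}$ is nonempty. The coordinates of $t$ in $X$ then equal $\tau^{E\cup\{i\}}$, so $\sigma_x=\rho_i$. Lemma~\ref{lem:probe} and the second part of Lemma~\ref{lem:switch} give consistency for the three switches.

\emph{Strategy-proofness.} The students of switches cannot manipulate by Lemma~\ref{lem:switch}. For $x\in X_s$, the value $t_x$ depends only on $E$ and on the signals $\sigma_{d_i}$ of probes for original students other than $s$. None of these depends on the lists in $G_s$. So no member of $G_s$ can affect $(t_x)_{x\in X_s}$. By the three steps that define $A$, each member receives his best option from a set that does not depend on his own list.

\emph{Embedding.} Let the auxiliary students submit their standard lists. Then $E=\emptyset$ and $\sigma_{d_i}=\rho_i$. For $i=(x,y)\in X_s\times X_s$, we have $\rho_i=1$ if and only if $s$ takes $x$ when only $x$ and $y$ are available. Thus $\pi_s(\sigma)=P_s$ for every $s\in S$. The contracts available to $s$ in $\F$ are therefore those in his menu under $\M$. By~\eqref{eq:menu}, he receives his assignment under $\M$.

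There are $|X|+3\sum_s|X_s|^2$ units, and Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:resh}}\label{app:resh}

\begin{proof}
Let $\M$ be stable and $2$-strategy-proof. We begin with an observation. Let $Y=\M(P)$, let $P'_s$ be a reshuffling of $P_s$ at $Y_s$, and put $P'=(P'_s,P_{-s})$ and $Y'=\M(P')$. By~\eqref{eq:menu}, $Y'_s=Y_s$. Since $s$ prefers the same contracts to this assignment under both lists, $Y'$ is also stable at $P$.

If $Y\neq Y'$, Proposition~\ref{prop:HK} gives a student $i\neq s$ who is matched in both allocations, under different contracts. Cut his list after the better of the two. This turns $P$ and $P'$ into profiles $Q$ and $Q'$ in which his list is strictly shorter. By~\eqref{eq:menu}, he is matched at exactly one of them. In particular,
\begin{equation}\label{eq:differ}
\M(Q)\neq\M(Q').
\end{equation}

\emph{Step 1: If $P'_s$ is an initial segment of $P_s$ that contains the contract $Y_s$, then $Y'=Y$.} Take a counterexample in which $P$ has minimal total length. By minimality and~\eqref{eq:differ}, $\M_s(Q)$ is not an entry of $P'_s$. Hence $\M_s(Q')=\emptyset$ by~\eqref{eq:menu}.

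If $i$ preferred $Y'_i$ to $Y_i$, then $Q'$ would arise from $P'$ by cutting his list after his assignment. As $P'$ is shorter than $P$, minimality would give $\M(Q')=Y'$. This is impossible, because $s$ is matched in $Y'$. So $i$ prefers $Y_i$, and $\M_i(Q')=\emptyset$.

Thus $s$ and $i$ are both unmatched at $Q'$. By reporting $P_s$ and $P_i$ they obtain $Y_s$ and $Y_i$, which are listed in $Q'$. This contradicts $2$-strategy-proofness.

\emph{Step 2: The general case.} Take a counterexample in which $P_{-s}$ has minimal total length. The roles of $P$ and $P'$ are symmetric, so we may assume that $i$ prefers $Y_i$ to $Y'_i$. By Step 1, $\M(Q)=Y$. Hence $Q'_s$ is a reshuffling of $Q_s$ at $\M_s(Q)$. By~\eqref{eq:differ}, this is a smaller counterexample.
\end{proof}

\section{Proof of Theorem~\ref{thm:gsp}}\label{app:gsp}

All three properties are inherited under embedding, so necessity follows from Theorem~\ref{thm:resh}. For sufficiency, let $\M$ have the three properties. By Lemmas~\ref{lem:mono} and~\ref{lem:stable}, it is enough to work on the general domain and to embed $\M$ in a $k$-strategy-proof hub mechanism with $2|X|$ units.

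\medskip\noindent
\emph{The market.} Take one switch $\bar x$ for each $x\in X$, and fix a linear order $<$ on each $X_s$. Given a signal $\sigma$, let $L_s(\sigma)=\{x\in X_s:\sigma_{\bar x}=1\}$. The \emph{current contract} of $s$ is the least $x\in X_s\setminus L_s(\sigma)$ with $\sigma_x=1$, if there is one. Let $\pi_s(\sigma)$ list $L_s(\sigma)$ in increasing order, followed by the current contract. For $x\in X_s$ define
$$r_x(\sigma)=\sigma_{\bar x},\qquad r_{\bar x}(\sigma)=\sigma_{\bar x}\vee[\,x\text{ is current and }\M_s(\pi(\sigma))=\emptyset\,].$$

\medskip\noindent
\emph{Virtual lists.} The \emph{team} of $s$ consists of $s$ and the students of the units $x$ and $\bar x$ with $x\in X_s$. Fix a profile $P$ of all students and an original student $s$.

For $L\subseteq X_s$, consider the three steps that define $A$ with $t_x=[x\in L]$ for $x\in X_s$. Let $a(L)$ be the resulting assignment of $s$, let $u_x(L)$ be the resulting value of $u_x$, and put
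$$V(L)=\{x\in X_s:\beta_x(u_x(L))=1\}.$$
Thus $x$ is closed if $\alpha_x([x\in L])=1$, and $u_x(L)=1$ if and only if $x$ is closed or $x=a(L)$. When $L$ grows, closed contracts stay closed, and the contract taken by $s$ either becomes closed or remains his choice. Hence $u_x(L)$ is non-decreasing in $L$.

The \emph{run} of the team starts with $L_0=\{x\in X_s:m_{\bar x}(0)=1\}$. At stage $i=0,1,\ldots$ it proceeds as follows.
\begin{enumerate}
\item If $V(L_i)\subseteq L_i$, stop. Otherwise the team \emph{proposes} $x_i=\min(V(L_i)\setminus L_i)$.
\item If $m_{\bar x_i}(1)=0$, stop. Otherwise continue with $L_{i+1}=L_i\cup\{x_i\}$.
\end{enumerate}
The \emph{virtual list} $\widehat P_s$ consists of $L_0$ in increasing order, followed by the proposals $x_0,x_1,\ldots$ It depends only on the lists in the team.

\medskip\noindent
\emph{The mechanism.} Let $z=\M_s(\widehat P)$. The \emph{final stage} $n$ of the team is $0$ if $z\in L_0$, it is $i$ if $z=x_i$, and it is the last stage of the run if $z=\emptyset$. For $x\in X_s$ set
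$$t_x=[\,x\in L_n\,],\qquad t_{\bar x}=[\,x\in L_0\cup U(\widehat P_s,z)\,].$$
Doing this for all teams defines $t(P)$ and $\F(P)=A(P,t(P))$.

\begin{lemma}\label{lem:cons}
$\F$ is a hub mechanism, and $\M$ embeds in $\F$.
\end{lemma}

\begin{proof}
The set $L_0\cup U(\widehat P_s,z)$ equals $L_n$, unless $z=\emptyset$ and there is a proposal $x_n$. In that case it equals $L_n\cup\{x_n\}$, and $m_{\bar x_n}(1)=0$. Moreover, $m_{\bar x}(1)=1$ for $x\in L_n$, and $m_{\bar x}(0)=0$ for $x\notin L_0$. So in every case $\sigma_{\bar x}=m_{\bar x}(t_{\bar x})=[x\in L_n]$. This gives $L_s(\sigma)=L_n$ and $r_x(\sigma)=t_x$.

We have $\sigma_x=[x\in V(L_n)]$. Hence there is a current contract exactly if there is a proposal $x_n$, and then the two coincide. It follows that $\pi_s(\sigma)$ is a reshuffling of $\widehat P_s$ at $z$. Indeed, if $z\in L_0$, it is an initial segment that contains $z$. If $z=x_n$, the set of contracts before $z$ is $L_n$ in both lists. If $z=\emptyset$, the two lists have the same entries.

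Applying reshuffling invariance to one student at a time gives $\M(\pi(\sigma))=\M(\widehat P)$. Therefore $r_{\bar x}(\sigma)=1$ if and only if $x\in L_n$, or $x=x_n$ and $z=\emptyset$. This is $t_{\bar x}$, so $t$ is consistent.

For standard lists, $L_0=\emptyset$, the closed contracts at stage $i$ are those in $L_i$, and the team proposes the next entry of $P_s$. Thus $\widehat P_s=P_s$ and $a(L_n)=z$, as required.
\end{proof}

\begin{lemma}\label{lem:team}
Let $D$ be the set of students whose lists differ between $P$ and $P'$. Suppose that each member of $D$ strictly prefers $\F(P')$ to $\F(P)$ under $P$. If $D$ meets the team of $s$, then $z'=\M_s(\widehat{P'})$ is strictly preferred to $z=\M_s(\widehat P)$ under $\widehat P_s$.
\end{lemma}

\begin{proof}
Primes denote the objects belonging to $P'$. Write $L=L_n$ and $L'=L'_{n'}$. For every unit $j$ and $v\in\{0,1\}$ we have
\begin{equation}\label{eq:agree}
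v\leq t'_j\ \Rightarrow\ \alpha_j(v)=\alpha'_j(v),\qquad\quad v\leq u'_j\ \Rightarrow\ \beta_j(v)=\beta'_j(v).
\end{equation}
This is trivial if the student concerned is not in $D$, and it follows from Lemma~\ref{lem:gain} if he is. For a switch $j$, the inequality $v\leq t'_j$ implies $\alpha'_j(v)\leq u'_j$. So for switches we also have
\begin{equation}\label{eq:agree2}
v\leq t'_j\ \Rightarrow\ m_j(v)=m'_j(v).
\end{equation}
In particular, $L_0=L'_0$.

\emph{Case 1: $s\notin D$.} Let $K\subseteq L'$. By~\eqref{eq:agree}, the same contracts are closed at $K$ under both profiles. As the list of $s$ is unchanged,
\begin{equation}\label{eq:u}
u_x(K)=u'_x(K)\leq u'_x(L')=u'_x\quad\text{for all }x\in X_s.
\end{equation}
By~\eqref{eq:agree} again, $V(K)=V'(K)$. For $x\in L'$ we have $t'_{\bar x}=1$, so $m_{\bar x}(1)=m'_{\bar x}(1)=1$ by~\eqref{eq:agree2}. By induction, the run under $P$ reaches stage $n'$ and agrees with the run under $P'$ up to that point. This includes the proposal at stage $n'$, or its absence.

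If $z'\neq\emptyset$, the two virtual lists therefore agree up to and including $z'$. If $z'=\emptyset$, they are equal. To see this, note that either there is no proposal at stage $n'$, or the proposal $x$ satisfies $t'_{\bar x}=1$ and hence $m_{\bar x}(1)=m'_{\bar x}(1)=0$. In both cases the run under $P$ also stops.

Suppose that $z'$ is not strictly preferred to $z$. Then $U(\widehat P_s,z)\subseteq U(\widehat{P'}_s,z')$ and $n\leq n'$, so $L\subseteq L'$. Hence $t_j\leq t'_j$ for all units of the team. We also have $u_j\leq u'_j$. For $j\in X_s$ this is~\eqref{eq:u} with $K=L$. For a switch it follows from $\alpha_j(t_j)=\alpha'_j(t_j)\leq\alpha'_j(t'_j)$. By Lemma~\ref{lem:gain}, no auxiliary student of the team belongs to $D$. This contradicts the assumption that $D$ meets the team.

\emph{Case 2: $s\in D$.} Then $y=a'(L')$ is a contract that $s$ prefers to $a(L)$. So $y$ is closed in $\F(P)$ but not in $\F(P')$. Using~\eqref{eq:agree},
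$$\alpha_y(t_y)=1,\qquad \alpha_y(t'_y)=\alpha'_y(t'_y)=0.$$
Hence $t_y=1$ and $t'_y=0$, that is, $y\in L\setminus L'$. Since $L_0\subseteq L'$, we have $y=x_i$ for some $i<n$. In particular $n\geq1$. Thus $z\notin L_0$, and every element of $L$ is preferred to $z$ under $\widehat P_s$. It remains to show that $z'\in L$.

From $y\in V(L_i)$ we get $\beta_y(1)=1$. Since $u'_y=1$, \eqref{eq:agree} gives $y\in V'(L')\setminus L'$. So the run under $P'$ has a proposal $x$ at stage $n'$, and $x\leq y$.

We claim that $x\in L$. This is clear if $x=y$. Otherwise $x\notin L'$ and $x\neq a'(L')$, so $u'_x=\alpha'_x(0)=\alpha_x(0)$. By~\eqref{eq:agree},
$$\beta_x(\alpha_x(0))=\beta'_x(u'_x)=1.$$
As $u_x(L_i)\geq\alpha_x(0)$, it follows that $x\in V(L_i)$. But $x<y=\min(V(L_i)\setminus L_i)$, so $x\in L_i\subseteq L$. This proves the claim.

The claim gives $m_{\bar x}(1)=1$. If $z'=\emptyset$, then $t'_{\bar x}=1$ and $m'_{\bar x}(1)=0$, contrary to~\eqref{eq:agree2}. Hence $z'\neq\emptyset$. By the definition of the final stage, $z'\in L_0\cup\{x\}\subseteq L$.
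\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gsp}]
Suppose that a set $D$ of at most $k$ students manipulates $\F$ from $P$ to $P'$, with all members changing their reports. Let $\widehat D$ be the set of original students whose teams meet $D$. Then $1\leq|\widehat D|\leq k$, and the virtual profiles $\widehat P$ and $\widehat{P'}$ agree outside $\widehat D$. By Lemma~\ref{lem:team}, $\widehat D$ manipulates $\M$ at $\widehat P$, a contradiction. So $\F$ is $k$-strategy-proof, and Lemmas~\ref{lem:cons} and~\ref{lem:stable} complete the proof.
\end{proof}

\end{document}
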